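\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\Grid}{\operatorname{Grid}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem*{notn}{Notation}

\title{An enumerative study of grid classes with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many permutation classes are described by cutting the plot of a permutation into a fixed array of monotone cells. Counting permutations together with such a gridding is usually easy. Counting the permutations themselves is harder, because one permutation may have many griddings.

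We prove Bevan's conjecture that a monotone grid class has an algebraic generating function whenever each component of its row-column graph contains at most one cycle. The proof encodes gridded permutations by decorated plane trees read in breadth-first order, and shows that a change of gridding can only affect the cycles near the places where these trees are narrow.

We also prove that, if each component is a tree or a cycle, then every finitely based subclass has an algebraic generating function. This applies in particular to the subclasses of the skew-merged permutations. We finally give a sufficient condition for rationality.
\end{abstract}

\section{Introduction}

Let $M$ be a matrix with entries in $\{-1,0,1\}$. A \emph{gridding} of a permutation assigns a column and a row of~$M$ to each point of its plot. Columns must weakly increase from left to right, and rows from bottom to top. The points of a cell must form an increasing sequence if its entry is~$1$ and a decreasing sequence if it is~$-1$, and cells with entry~$0$ must be empty. The permutations that have a gridding form the \emph{monotone grid class} $\Grid(M)$. We call the rows and columns \emph{strips}. The \emph{graph} of~$M$ has the strips as vertices and the nonzero cells as edges. It is a \emph{pseudoforest} if each of its components contains at most one cycle.

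Grid classes are a basic tool in the structure theory of permutation classes~\cite{HV06}, and their enumeration depends on the cycles of this graph. When there is no cycle, Albert, Atkinson, Bouvel, Ru\v{s}kuc and Vatter~\cite{AABRV13} proved that the class and all its subclasses have rational generating functions. The best known class with a cycle consists of the \emph{skew-merged} permutations, which are the unions of an increasing and a decreasing sequence. Its matrix has size $2\times2$, and Atkinson~\cite{Atk98} found its generating function
$$\frac{1-3z}{(1-2z)\sqrt{1-4z}}\,.$$
Bevan determined the growth rate of every monotone grid class~\cite{Bev15a}. In his thesis~\cite[Chapter~4]{Bev15b}, he showed that \emph{gridded} permutations have an algebraic generating function when no component has two cycles, and he conjectured that algebraicity persists when the griddings are forgotten. More recently, Alshammari and Bevan~\cite{AB24} obtained asymptotic estimates for some connected classes, and Bevan, Brignall and Ru\v{s}kuc~\cite{BBR24} developed a structure theory for pseudoforest classes. To our knowledge, the conjecture has remained open. It is our main result.

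\begin{thm}\label{thmmain}
If the graph of~$M$ is a pseudoforest, then the generating function of $\Grid(M)$ is algebraic.
\end{thm}

Our approach resembles the method used by Bettinelli, Fusy, Mailler and Randazzo~\cite{BFMR16} to count increasing trees that avoid~$213$. They read a tree in breadth-first order and break the permutation it carries into local decorations of the resulting {\L}ukasiewicz walk. They then decompose this walk at its passage times, in the manner of~\cite{LY90,Duc00}. Here no tree is given, but we will see that a cycle of cells produces one, with one generation for each turn around the cycle. The new difficulty is to select one gridding of each permutation. This requires comparing steps of the walk that are a whole generation apart, which a context-free grammar cannot do in general. We show that such comparisons are only needed near the places where few long branches pass through the tree, and we cut the tree at these places.

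\bigskip
The same decomposition applies to subclasses. By a \emph{finitely based subclass} of $\Grid(M)$, we mean the set of its elements that avoid finitely many given patterns.

\begin{thm}\label{thmsub}
If every component of the graph of~$M$ is a tree or a cycle, then every finitely based subclass of $\Grid(M)$ has an algebraic generating function. In particular, this holds for the skew-merged permutations.
\end{thm}

Each cycle carries two \emph{spiral classes}, one for each way of winding around it (see Definition~\ref{defspiral}). They are the only obstructions to rationality.

\begin{prop}\label{proprat}
Suppose that the graph of~$M$ is a pseudoforest. A finitely based subclass of $\Grid(M)$ that contains no spiral class has a rational generating function.
\end{prop}

Proposition~\ref{proprat} is an analog of the theorem of Albert, Brignall, Ru\v{s}kuc and Vatter~\cite{ABRV19} on subclasses of $321$-avoiding permutations. The dichotomy between narrow staircases and universal ones comes from that paper and from Lozin~\cite{Loz11}. Our rigidity argument is related to the study of coils in~\cite{BBR24}, and the use of monadic logic to select griddings follows Braunfeld's treatment of geometric grid classes~\cite{Bra25}. We prove nothing about components with several cycles, and we do not know whether Theorem~\ref{thmsub} extends to all pseudoforests.

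Section~\ref{sectrees} encodes gridded permutations by trees and counts these trees. Section~\ref{secperm} deduces the three results above.

\section{Gridded permutations and plane trees}\label{sectrees}

\subsection{Generalities}

From now on, the graph of~$M$ is a pseudoforest. We say that $M$ is \emph{oriented} if the strips can be given signs so that each nonzero entry is the product of the signs of its row and its column. The following reduction is known (see~\cite{VW11,BBR24}).

\begin{lem}\label{lemorient}
There is an oriented matrix~$M'$, whose graph is a pseudoforest, such that $\Grid(M')=\Grid(M)$. If every component of the graph of~$M$ is a tree or a cycle, then the same holds for~$M'$.
\end{lem}

\begin{proof}
Split each strip into two halves, with signs $+$ and~$-$ in this order. Replace each entry~$1$ by two entries~$1$ in increasing position, and each entry~$-1$ by two entries~$-1$ in decreasing position. The resulting matrix~$M'$ is oriented. Its graph is a two-sheeted cover of that of~$M$, which gives the statements about components. Clearly $\Grid(M')\subseteq\Grid(M)$.

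Conversely, take a gridded permutation and view the strips as compact intervals. For each nonzero cell, choose a homeomorphism from its column onto its row, monotone in the prescribed direction, whose graph contains the points of the cell. The composition of these maps around a cycle has a fixed point. By propagating it, we can choose a value in each strip so that the chosen values correspond under all the maps. Split the strips at these values. A point on a splitting line lies on the lines of both its strips and is alone on them, so it can be moved to either nonzero subcell. This gives a gridding for~$M'$.
\end{proof}

If $M$ is not oriented, we replace it by~$M'$. We order each strip in the natural direction if its sign is~$+$, and in the opposite direction otherwise. A gridded permutation is then the same thing as a finite set of points placed in the nonzero cells, together with a linear order on the points of each strip, such that the two orders agree on each cell.

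We will use three standard facts about monadic second-order (MSO) logic on finite structures; see~\cite{CE12,Mak04}. The \emph{type} of a structure is the set of MSO sentences of quantifier rank at most~$q$ that it satisfies, where $q$ is fixed and sufficiently large.
\begin{enumerate}[label=(\textit{\roman*})]
\item For a given finite signature, there are finitely many types, and each is defined by a sentence.
\item The words that satisfy a given sentence form a regular language.
\item\label{FV} Suppose that a structure is obtained from the disjoint union of two structures by restricting the domain and redefining the relations with fixed quantifier-free formulas. Then its type depends only on the types of these two structures.
\end{enumerate}
All our algebraic series will come from the following first-return grammar.

\begin{lem}\label{lemwalk}
Let $\cL$ be a regular language in which each letter~$x$ has a weight $\wt(x)\in\{t,t^2\}$ and is an up step, a level step or a down step. The words of~$\cL$ that form a nonnegative walk from~$0$ to~$0$ have an algebraic generating function.
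\end{lem}

\begin{proof}
Take a deterministic automaton for~$\cL$. Let $A_{p,p'}$ count the nonnegative walks from~$0$ to~$0$ that lead from state~$p$ to state~$p'$. Cutting at the first return to~$0$ gives
$$A_{p,p'}=\delta_{p,p'}+\sum_{x\text{ level}}\wt(x)\,A_{p\cdot x,\,p'}+\sum_{x\text{ up},\ y\text{ down}}\ \sum_{r}\wt(x)\wt(y)\,A_{p\cdot x,\,r}\,A_{r\cdot y,\,p'}\,.$$
This is a proper polynomial system, so its solution is algebraic~\cite{CS63}.
\end{proof}

\subsection{The encoding}

Consider a component with a cycle, and let $e_0,e_1,\ldots,e_{\ell-1}$ be the cells of this cycle in cyclic order. We cut the edge~$e_0$ into two pendant edges. The first one, $b$, is attached to the strip that $e_0$ shares with~$e_1$. The second one, $a$, is attached to the strip that $e_0$ shares with~$e_{\ell-1}$. The component becomes a tree, and we use its edges as letters. A component without a cycle is left as it is. Letters other than $a$ and~$b$ are called \emph{ordinary}.

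A word is \emph{balanced} if it has as many $a$'s as $b$'s. Such a word defines a gridded permutation on the component. Each ordinary letter is a point of the corresponding cell, the $i$-th~$a$ and the $i$-th~$b$ together form the $i$-th point of~$e_0$, and each strip is ordered as its letters appear in the word.

Every gridded permutation on the component arises in this way. Indeed, we can build the tree one pendant edge at a time, inserting the new letters according to the order of the strip to which this edge is attached. The word is unique up to exchanging adjacent letters that share no strip. We order the alphabet with $b$ as the largest letter, and we call \emph{normal} the lexicographically least word of each equivalence class. By~\cite{AK79}, a word is normal if and only if it has no factor $yux$ in which the letter~$x$ is smaller than the letter~$y$ and shares no strip with any letter of~$yu$. This is an MSO condition.

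\begin{lem}\label{lemnormal}
In a normal word, between any~$b$ and any later~$a$, the letters $e_1,\ldots,e_{\ell-1}$ occur in this order.
\end{lem}

\begin{proof}
Fix an occurrence of~$b$. Every later letter is joined to it by a subword in which consecutive letters share a strip. Otherwise, the first exception could be moved in front of this~$b$, giving a smaller word. In our tree, a sequence of adjacent edges from $b$ to~$a$ must use $e_1,\ldots,e_{\ell-1}$ in this order.
\end{proof}

The \emph{code} of a gridded permutation is the concatenation of the normal words of the components, in a fixed order. Each cycle has its own letters $a$ and~$b$. We give them weight~$t$ and give weight~$t^2$ to ordinary letters, so that each point has weight $z=t^2$.

Choose one of $a$, $b$ as the \emph{opener} and call the other one the \emph{closer}. An \emph{excursion} is a balanced word that starts with an opener, ends with a closer, and has no prefix with more closers than openers. Every balanced word factors uniquely into ordinary letters and excursions, in such a way that two successive excursions have different openers. To see this, cut the word after each balanced prefix, and then merge successive excursions with the same opener, together with the ordinary letters between them. We call the resulting factors \emph{pieces}.

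Let us turn an excursion into a tree. Prepend an extra closer and cut the word before each closer. This gives \emph{blocks}, numbered $0,1,\ldots,n$, which will be the vertices. The parent of vertex $i\ge1$ is the block that contains the $i$-th opener. The parent of~$i$ is smaller than~$i$ and weakly increases with~$i$. We thus obtain a plane tree numbered in breadth-first order, in which each vertex carries a block with one opener per child. Conversely, the excursion is recovered by reading the blocks in breadth-first order. For instance, with opener~$a$, the word $a\,a\,b\,e_1e_2e_3\,a\,b\,b$ gives the tree in which $0$ has children $1$ and~$2$, and $1$ has the child~$3$.

Each non-root vertex is a point of~$e_0$. Its \emph{link} is the pair formed by its opener, which lies in the block of its parent, and by the first letter of its own block.

\begin{notn}
We also consider plane forests decorated by blocks. Their vertices are always compared in breadth-first order, with the roots first. The \emph{queue} $Q(k)$ of a vertex~$k$ is the set of vertices $i\ge k$ that are roots or have a parent smaller than~$k$. The descendants of $Q(k)$ at distance~$j$ form \emph{generation~$j$ below~$k$}. Generations $0,1,2,\ldots$ below~$k$ are consecutive intervals of vertices.
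\end{notn}

\subsection{Cutting the trees}\label{seccut}

Fix positive integers $H$ and~$K$. We allow some leaves of a forest to be \emph{holes}. The block of a hole is a single special letter of weight~$1$. A vertex is \emph{tall} if it has a descendant at distance~$H$, or is a hole, or is an ancestor of a hole. It is \emph{wide} if its queue contains more than~$K$ tall vertices. It is \emph{thin} if it is tall, not wide, and not a hole.

\begin{defi}
A \emph{fragment} is a nonempty forest with at most~$K$ roots and at most~$K$ holes, such that:
\begin{itemize}
\item all the roots are tall, and the first root is not a hole;
\item if there are holes, then they are exactly the tall vertices in the queue of the first hole.
\end{itemize}
The queue of the first hole is called the \emph{last queue}. A fragment is \emph{prime} if its first root is its only thin vertex.
\end{defi}

If $A$ has as many holes as $B$ has roots, we denote by $A\circ B$ the forest obtained by substituting the trees of~$B$, in order, for the holes of~$A$.

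\begin{lem}\label{lemfactor}
If $A$ and $B$ are fragments, then so is $A\circ B$. Every fragment that is not prime can be written uniquely as $P\circ B$, with $P$ prime and $B$ a fragment.
\end{lem}

\begin{proof}
Since the roots of~$B$ are tall, the substitution does not change which vertices are tall. It preserves the breadth-first orders of $A$ and~$B$. Moreover, no vertex of~$A$ after its first hole is tall, except for the holes. Hence the queue of a tall vertex contains the same tall vertices in $A\circ B$ as in the factor to which this vertex belongs. It follows that $A\circ B$ is a fragment, whose thin vertices are those of~$A$ followed by those of~$B$.

Conversely, let $k$ be a thin vertex of a fragment, other than its first root. Let $B$ consist of the tall vertices of $Q(k)$ and their descendants, and let $A$ be obtained by replacing these subtrees with holes. Every hole of the original fragment is tall and comes after~$k$, so it lies in~$B$. Thus $A$ and~$B$ are fragments, and this is the only factorization in which $B$ starts at~$k$. The factor~$A$ is prime exactly when $k$ is the second thin vertex.
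\end{proof}

The \emph{head} of a fragment is the set of its vertices of depth at most~$H$. Such a vertex receives the \emph{head label} $(j,r)$ if it lies at depth~$j$ in the $r$-th tree. The \emph{tail} is the set of vertices from the first hole onwards; it is empty if there is no hole. A vertex of the tail receives the \emph{tail label} $(j,g)$ if it lies at distance~$j$ below a vertex of the last queue that is preceded by $g$ holes. Note that $j<H$ here, so there are finitely many labels. Letters inherit the labels of their vertex.

The \emph{record} of a fragment is the following structure. It consists of the breadth-first word, with its linear order and its labels, and with constants naming the holes and the first letters of the roots. It also contains, as a binary relation, the links of the vertices that have a head label or a tail label with $j\ge1$. All other links are forgotten.

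\begin{lem}\label{lemcompose}
The type of the record of $A\circ B$ depends only on the types of the records of $A$ and~$B$.
\end{lem}

\begin{proof}
By fact~\ref{FV}, it suffices to describe the new record without quantifiers. We delete the holes of~$A$ and redirect their recorded links to the corresponding roots of~$B$.

\emph{Order.} Let $u$ be a vertex of~$A$ and $v$ a vertex of~$B$. If $u$ has no tail label or $v$ has no head label, then $u<v$. If they have the respective labels $(j,g)$ and $(j',r)$, then $u<v$ if and only if $j<j'$, or $j=j'$ and $g<r$.

\emph{Head labels.} Those of~$A$ do not change. The head label $(j',r)$ in~$B$ becomes $(j+j',r')$ if the $r$-th hole of~$A$ has head label $(j,r')$ and $j+j'\le H$. Otherwise it is erased.

\emph{Tail labels.} Those of~$B$ do not change. Let $u$ have tail label $(j,g)$ in~$A$. The path from the last queue of~$A$ to~$u$ has labels $(0,g),\ldots,(j,g)$, so the order rule locates each of its vertices among the holes of~$B$. The first vertex of this path that comes after the first hole of~$B$, if there is one, is the ancestor of~$u$ in the new last queue. This determines the new tail label of~$u$, or shows that it has none.

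\emph{Links.} A link required by the head of $A\circ B$ is recorded in the head of $A$ or of~$B$. A link required by its tail is recorded in the tail of $A$ or of~$B$. The new labels tell us which links to discard.
\end{proof}

We define the \emph{full record} of a fragment recursively. For a prime fragment, it is the record. For $P\circ B$ with $P$ prime, it is obtained from the record of~$P$ and the full record of~$B$ by the operation above, but without discarding any link. Its type again depends only on the types of these two structures.

A tree without holes and of height at least~$H$ is a fragment. For a tree of smaller height, we let the full record contain all the links. A non-root vertex is \emph{linked} if its link belongs to the full record.

\begin{prop}\label{propcount}
For each type, the decorated trees without holes whose full record has this type have an algebraic generating function.
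\end{prop}

\begin{proof}
\textbf{First step: bounded height.} Consider forests of height at most~$h$, for a fixed~$h$. We allow \emph{pending} openers at depth~$h$, which have no corresponding child. Write such a forest in depth-first order, by inserting the word of each child just after its opener, and tag every letter with the depth of its vertex. Since the nesting is bounded, the resulting words form a regular language.

In such a word, a link is a pair of consecutive letters. The breadth-first order is obtained by comparing first the tags and then the positions. Hence any MSO property of the breadth-first word \emph{with all its links} defines a regular language of depth-first words, and has a rational generating function. This settles the trees of height less than~$H$.

\medskip
\noindent\textbf{Second step: all fragments.} We show that the fragments whose record has a given type have an algebraic generating function. Those with a hole in the head have height at most~$2H$, so the first step applies to them.

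For the others, write the breadth-first word as $w_1w_2w_3$, where $w_1$ is the head and $w_3$ is the tail. No recorded link joins two of these factors. The type of the record is therefore determined by the types of the three factors, the second of which is a plain word. The possible factors are as follows.
\begin{itemize}
\item The word $w_1$ is that of a forest of height~$H$ without holes, with pending openers, and with at most~$K$ roots, all of them tall.
\item The word $w_2$ is a sequence of blocks.
\item The word $w_3$ is either empty or that of a forest of height less than~$H$. In the latter case, its first root is a hole, all its holes are roots, and there are at most~$K$ of them.
\end{itemize}
The only further condition concerns the length of the queue. Declare the pending openers of~$w_1$ and the openers of~$w_2$ to be up steps. Declare the closers of~$w_2$ and the first letters of the roots of~$w_3$ to be down steps. All other letters are level steps. The three factors fit together if and only if these steps form a nonnegative walk from~$0$ to~$0$.

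Now rewrite $w_1$ and~$w_3$ in depth-first order, and tag each letter with the factor that contains it. The condition on the walk is unchanged, and all the other conditions become regular. Lemma~\ref{lemwalk} applies. The weight of the holes causes no trouble: their number is fixed by the type, so we may give them weight~$t$ and then divide by a power of~$t$.

\medskip
\noindent\textbf{Third step: prime fragments.} Let $A_\gamma$ count the fragments whose record has type~$\gamma$, and let $P_\gamma$ count the prime ones. Lemmas~\ref{lemfactor} and~\ref{lemcompose} give
$$A_\gamma=P_\gamma+\sum_{\alpha\circ\beta=\gamma}P_\alpha A_\beta\,.$$
This is a finite linear system in the $P_\gamma$'s. Its coefficients are algebraic, and its matrix is the identity at $t=0$. Hence the $P_\gamma$'s are algebraic.

Finally, let $F_\gamma$ count the fragments whose full record has type~$\gamma$, and write $*$ for the composition that keeps all links. Then
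\begin{equation}\label{eqF}
F_\gamma=P_\gamma+\sum_{\alpha*\beta=\gamma}P_\alpha F_\beta\,,
\end{equation}
so the $F_\gamma$'s are algebraic as well. The type specifies the numbers of roots and holes, which concludes the proof.
\end{proof}

The next lemma shows that links are only forgotten in wide parts of the tree.

\begin{lem}\label{lemwide}
Let $2\le D\le H$. In a tree without holes, every non-root vertex that is not linked has an ancestor at distance~$D$, and this ancestor is wide.
\end{lem}

\begin{proof}
We may assume that the root is tall. We first claim that, if $k$ is thin, then every vertex~$y$ in generations $1,\ldots,H$ below~$k$ is linked. Consider the prime factor that contains the block of the parent of~$y$. If this factor starts at $k$ or later, then $y$ is in its head. Otherwise, its first hole is at most~$k$, so the parent of~$y$ is in its tail. In both cases the link of~$y$ is recorded.

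Applied to the root, the claim shows that a non-root vertex~$y$ that is not linked has depth greater than~$H$. Let $k_0$ be its ancestor at distance~$D$, and suppose that $k_0$ is not wide.

If $Q(k_0)$ contains a tall vertex, let $k$ be the first one. Then $Q(k)$ and $Q(k_0)$ have the same tall vertices, so $k$ is thin. The vertex~$y$ lies in generation $D$ or $D-1$ below~$k$, so it is linked.

Otherwise, let $k$ be the last tall vertex of the tree. It is thin and smaller than~$k_0$, and no vertex of $Q(k)$ has a descendant at distance more than~$H$. Hence $y$ lies in one of the generations $1,\ldots,H$ below~$k$, and it is again linked. Both cases are contradictory.
\end{proof}

Let $k$ be a wide vertex of a tree without holes. We can choose $K+1$ disjoint descending paths $v_0^s,v_1^s,\ldots,v_H^s$ starting in $Q(k)$, numbered from left to right by $s=1,\ldots,K+1$. In the excursion, for $0\le j<H$, we have
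\begin{equation}\label{eqalt}
\text{closer of }v_j^s\ <\ \text{opener of }v_{j+1}^s\ <\ \text{closer of }v_j^{s+1},
\end{equation}
where the last term is omitted when $s=K+1$. These letters all lie in the blocks of generation~$j$ below~$k$.

\section{Link with ungridded permutations}\label{secperm}

\subsection{Proof of Theorem~\ref{thmmain}}

Let $d$ be the number of strips of~$M$. We fix integers
$$D\ge 2d+2,\qquad H=2D,\qquad K=H+d^2+1.$$
The key fact is that no other gridding can separate a vertex that is not linked from its predecessor.

\begin{lem}\label{lemrigid}
Consider a permutation with a gridding~$G$, and an excursion of its code. Let $y$ be a non-root vertex of the corresponding tree that is not linked. Then the points $y-1$ and~$y$ lie in the same cell of every gridding~$G'$ of this permutation.
\end{lem}

\begin{proof}
By Lemma~\ref{lemwide}, $y$ lies in generation~$D$ below a wide vertex~$k$. Take paths as in~\eqref{eqalt}. For $0\le i\le H$ and $1\le s\le d^2+2$, set $u_i^s=v_i^s$ if the opener is~$a$, and $u_i^s=v_{H-i}^{s+i}$ if the opener is~$b$. In both cases, \eqref{eqalt} gives
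$$\text{the $b$ of }u_i^s\ <\ \text{the $a$ of }u_{i+1}^s\ <\ \text{the $b$ of }u_i^{s+1}.$$
For fixed~$i$, these letters lie in the blocks of a single generation, and different values of~$i$ give different generations.

By Lemma~\ref{lemnormal}, we can choose letters $e_1,\ldots,e_{\ell-1}$, in this order, between the~$b$ of $u_i^s$ and the~$a$ of $u_{i+1}^s$. We thus obtain points $x_j^s$, for $0\le j\le H\ell$, such that $x_{i\ell}^s=u_i^s$ and $x_j^s$ lies in the cell $e_{j\bmod\ell}$ of~$G$. In the strip shared by two consecutive cells, they satisfy
\begin{equation}\label{eqladder}
x_j^s<x_{j+1}^s<x_j^{s+1}.
\end{equation}
Moreover, the intervals $[x_j^s,x_j^{s+1}]$ that lie in a given cell of~$G$ have disjoint interiors.

As we travel along a cell of~$G$, the row and the column in~$G'$ vary monotonically. The cell of~$G'$ therefore changes at most $d$ times. Since $\ell\le d$, there are at most $d^2$ pairs $(j,s)$ for which $G'$ separates $x_j^s$ from $x_j^{s+1}$. We can thus fix~$s$ such that, for every~$j$, these two points lie in a common cell $c_j$ of~$G'$.

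Suppose that \eqref{eqladder} takes place in a column of~$G$; the case of a row is symmetric. Then $x_{j+1}^s$ lies horizontally between two points of~$c_j$, so $c_j$ and $c_{j+1}$ are in the same column. Moreover, $x_{j+1}^s$ lies in another row of~$G$ than these two points, so it is above both or below both. The three points do not form a monotone sequence, whence $c_{j+1}\ne c_j$. As rows and columns alternate along the cycle, $c_0,c_1,\ldots,c_{H\ell}$ is a non-backtracking walk on the edges of the graph of~$M$.

In a pseudoforest, a non-backtracking walk that starts moving away from the cycle of its component can never turn back. Apart from at most $d$ edges at each end, our walk therefore goes around a single cycle in a fixed direction. Let $\ell'\le d$ be the length of this cycle. Then $u_i^s$ and $u_{i'}^s$ lie in the same cell of~$G'$ whenever $d\le i,i'\le H-d$ and $i\equiv i'\pmod{\ell'}$.

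Take $i=d$, and choose such an~$i'$ with $H-2d<i'\le H-d$. Whichever letter is the opener, one of the two points lies in a generation at most $D-2$ below~$k$, and the other in a generation greater than~$D$. The points $y-1$ and~$y$ lie between them in the monotone cell~$e_0$, and hence belong to the same cell of~$G'$.
\end{proof}

We order the griddings of a permutation lexicographically. To do so, we compare the columns of the points from left to right, and then their rows from bottom to top. The \emph{linked code} of a gridded permutation is its code, endowed with the links that belong to the full records of its excursions.

\begin{lem}\label{lemleast}
There is an MSO sentence that holds in a linked code if and only if the corresponding gridding is the least gridding of its permutation.
\end{lem}

\begin{proof}
Let $G$ be the encoded gridding. Color each letter with a nonzero cell of~$M$. We call the coloring \emph{coherent} if the two letters of each recorded link have the same color, and if each $a$ or~$b$ that is in no recorded link has the color of the previous letter with the same name. This is an MSO condition.

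The first point of each excursion is linked. By induction on~$i$, a coherent coloring thus gives the same color to the $i$-th~$a$ and the $i$-th~$b$, so it assigns a cell to each point. Conversely, every gridding of the permutation gives a coherent coloring, by Lemma~\ref{lemrigid}.

It remains to express that a coherent coloring is a gridding smaller than~$G$. Each point has exactly one letter attached to a column. The horizontal order of the points can be read from these letters, using their names and their order in the word. The same holds for rows and the vertical order. We can therefore express that the new columns and rows are weakly increasing, and compare them lexicographically with those of~$G$.

Finally, we must check that two points of the same color form an ascent or a descent, as prescribed by this color. If they lie in the same cell of~$G$, their pattern is given by the entry of that cell. If their cells share no strip, it is given by the positions of these cells. If their cells share exactly one strip, it is given by the positions of the cells and by the order of the two letters attached to that strip. In each case one letter of each point suffices, and no link is needed.
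\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
The permutations of $\Grid(M)$ are in bijection with the codes of their least griddings. A linked code is the concatenation of its pieces, with no link between different pieces. By fact~\ref{FV}, its type can be computed by a finite automaton that reads the types of the pieces. This automaton can therefore check normality and the sentence of Lemma~\ref{lemleast}. It can also check that the components appear in the prescribed order, and that two successive excursions of a component have different openers.

The generating function of $\Grid(M)$ is thus a rational function of the series that count the pieces of each type. An ordinary letter contributes~$t^2$. The excursions are the words of the decorated trees, with the extra closer removed, that start with an opener and end with a closer. These conditions can be read from the type, so the corresponding series are algebraic by Proposition~\ref{propcount}. The generating function is therefore algebraic in~$t$, and hence in $z=t^2$.
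\end{proof}

\subsection{Finitely based subclasses}

An occurrence of a pattern may use points whose links have been forgotten. To deal with these, we show that an excursion with a wide vertex contains every small pattern that winds around its cycle in the same direction.

\begin{defi}\label{defspiral}
Fix a cycle of the oriented matrix and a choice of opener. A \emph{spiral word} is a balanced word in $a,b,e_1,\ldots,e_{\ell-1}$ in which each opener precedes the corresponding closer. The permutations defined by these words form a \emph{spiral class}.
\end{defi}

Fix an integer~$r$, and choose the constant $D$ above so that also $D\ge r$. The \emph{content} of a piece is the set of words obtained from it by keeping at most~$r$ points. When a point of~$e_0$ is kept, both its letters are kept.

\begin{lem}\label{lemuniv}
If an excursion of a code has a wide vertex, then its content includes all the spiral words with the same opener and at most~$r$ points.
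\end{lem}

\begin{proof}
Take paths as in~\eqref{eqalt}. For $0\le j<H$ and $1\le s\le K$, let $\Phi_j^s$ be the factor that starts at the closer of $v_j^s$ and stops just before the closer of $v_j^{s+1}$. These factors are disjoint and appear in the lexicographic order of $(j,s)$. The factor $\Phi_j^s$ contains the closer of $v_j^s$ and the opener of $v_{j+1}^s$. Among the three letters of~\eqref{eqalt}, there is a~$b$ followed by an~$a$, so $\Phi_j^s$ also contains $e_1,\ldots,e_{\ell-1}$, by Lemma~\ref{lemnormal}.

Let $w$ be a spiral word with at most~$r$ points. Write $w=w_0w_1\cdots w_m$, where $w_0$ is the longest prefix without a closer, and $w_{j+1}$ is the longest following factor whose closers all correspond to openers of~$w_j$. Since openers are closed in the order in which they appear, the closers of $w_{j+1}$ correspond exactly to the openers of~$w_j$. Each of $w_1,\ldots,w_m$ starts with a closer, so $m\le r<H$.

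Two of these factors have points in common only if they are consecutive, and their common points then appear in the same order in both. By merging their orders one after the other, we can number the points of~$w$ with distinct integers $s\le r$ that increase along each~$w_j$. Now send the letter of~$w_j$ with number~$s$ into $\Phi_j^s$. A closer goes to the closer of~$v_j^s$, an opener goes to the opener of~$v_{j+1}^s$, and an ordinary letter goes to any letter with the same name. This map preserves the order, and it sends the two letters of a point to the two letters of a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsub}]
Let $r$ bound the sizes of the forbidden patterns. We claim that the content of a piece of a code is determined by its type. This is clear for an ordinary letter. It is also clear for an excursion all of whose non-root vertices are linked, provided that the rank~$q$ is large enough.

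Any other excursion has a wide vertex, by Lemma~\ref{lemwide}. Its component is reduced to a cycle, so its content consists of spiral words. By Lemma~\ref{lemuniv}, it consists of all those with the same opener and at most~$r$ points. The type tells us which case occurs, and the claim follows.

The patterns of size at most~$r$ in a permutation are those defined by the words with at most~$r$ points that are obtained by concatenating one element from the content of each piece. A finite automaton can keep track of this finite set of words. We can therefore add the avoidance of the forbidden patterns to the conditions checked in the proof of Theorem~\ref{thmmain}, and conclude in the same way.
\end{proof}

\subsection{Subclasses without spirals}

When wide vertices are excluded altogether, Lemma~\ref{lemwalk} is no longer needed.

\begin{proof}[Proof of Proposition~\ref{proprat}]
Let $\cC$ be the subclass. Choose $r$ so that it bounds the sizes of the forbidden patterns, and so that each spiral class has an element of size at most~$r$ outside~$\cC$. By Lemma~\ref{lemuniv}, no excursion in a code of an element of~$\cC$ has a wide vertex. Every tall vertex is thus thin. In each prime factor, the first root is then the only tall vertex that is not a hole, so this factor has height at most~$H$.

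We may therefore restrict the count to the trees of height less than~$H$ and to the trees whose prime factors all have height at most~$H$. By the first step of the proof of Proposition~\ref{propcount}, the prime fragments of height at most~$H$ and of a given type have a rational generating function. By the linear system~\eqref{eqF}, restricted to these prime fragments, so do our trees of a given type.

All the non-root vertices of these trees are linked, so their contents are determined by their types. The automaton in the proof of Theorem~\ref{thmsub} now expresses the generating function of~$\cC$ as a rational function of~$t$. As it is a series in~$t^2$, it is a rational function of~$z$.
\end{proof}

\end{document}
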